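\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathrm{PP}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\bphi}{\bar\varphi}
\newcommand{\btau}{\bar\tau}

\title{Homomesy for Minuscule Doppelg\"angers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rush and Wang proved that antichain cardinality has the same mean on every rowmotion orbit of a minuscule poset. Hopkins conjectured that their theorem extends to the minuscule doppelg\"angers, at every height, and that the orbits of the two posets in a doppelg\"anger pair can be matched so as to preserve both size and total antichain cardinality. We prove these conjectures.

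For the trapezoid, homomesy was open even for order ideals. We derive it, in birational form, by showing that a linear recurrence attached to each orbit has scalar monodromy. The lemma behind this fact also leads to an explicit conjugacy between rowmotion on the $H_3$ root poset and rowmotion on a shifted staircase.
\end{abstract}

\maketitle

\section{Introduction}

Several minuscule posets have a double: a different poset with the same order polynomial. The first example, the trapezoid paired with a product of two chains, is due to Proctor \cite{Proctor}. Hamaker, Patrias, Pechenik, and Williams \cite{HPPW} placed it in a list of three \textit{minuscule doppelg\"anger pairs}, and Hopkins \cite{Hopkins} predicted that the members of each pair behave alike under rowmotion, also known as the Fon-Der-Flaass action. In particular, the homomesy theorem of Rush and Wang \cite{RW} ought to hold for the doubles as well. We show that it does.

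Let $Q$ be a finite poset, and let $\widehat Q$ be $Q$ with a minimum $\hat 0$ and a maximum $\hat 1$ adjoined. For $m \geq 1$, let $\PP^m(Q)$ be the set of order-preserving maps $\pi \colon \widehat Q \to \mathbb{Z}$ with $\pi(\hat 0) = 0$ and $\pi(\hat 1) = m$. Following Einstein and Propp \cite{EP}, \textit{rowmotion} is the permutation $\Psi$ of $\PP^m(Q)$ defined, from the top of $Q$ downward, by
\[
(\Psi\pi)(v) = \max_{u \lessdot v} \pi(u) + \min_{w \gtrdot v}\, (\Psi\pi)(w) - \pi(v).
\]
The \textit{antichain cardinality} of $\pi$ is
\[
g(\pi) := \sum_{v \in Q} \Big( \min_{w \gtrdot v} \pi(w) - \pi(v) \Big).
\]
When $m = 1$, we identify $\pi$ with the order ideal $I = \{v \in Q : \pi(v) = 0\}$. Then $\Psi$ sends $I$ to the ideal generated by the minimal elements of $Q \setminus I$, and $g$ counts the maximal elements of $I$.

\begin{df}[Propp--Roby \cite{PR}]
A function on $\PP^m(Q)$ is \textit{$c$-mesic} if its mean on each orbit of $\Psi$ equals $c$.
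\end{df}

For $1 \leq a \leq b$, the \textit{trapezoid} is the subposet
\[
T_{a,b} := \{ (i,j) : 1 \leq i \leq a,\ i \leq j \leq a+b-i \}
\]
of $\mathbb{Z}^2$. The \textit{minuscule doppelg\"anger pairs} $(P,Q)$ are as follows. In each, $P$ is minuscule, and $h$ is the Coxeter number of the associated Lie algebra.
\begin{itemize}
\item[(A)] $P = [a] \times [b]$ and $Q = T_{a,b}$, with $h = a+b$.
\item[(H)] $P$ is the shifted staircase with $15$ elements and $Q$ is the root poset of type $H_3$, with $h = 10$.
\item[(I)] $P$ is the double-tailed diamond with $2k$ elements and $Q$ is the root poset of type $I_2(2k)$, with $h = 2k$.
\end{itemize}

\begin{thm} \label{mainanti}
Let $P$ be a minuscule poset with Coxeter number $h$. Suppose that $Q = P$, or that $(P,Q)$ is a minuscule doppelg\"anger pair. Then, for all $m \geq 1$, the statistic $g$ is $c$-mesic on $\PP^m(Q)$ with $c = m|P|/h$.
\end{thm}

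\begin{thm} \label{maincol}
For $0 \leq d \leq b-a$ and $\pi \in \PP^m(T_{a,b})$, let $f^d(\pi) := \sum_{i=1}^a \pi(i,i+d)$ be the sum of $\pi$ over the $d^{\text{th}}$ column. Then $f^{d+1} - f^d$ is $c$-mesic with $c = ma/(a+b)$ for all $0 \leq d < b-a$.
\end{thm}

\begin{thm} \label{mainorbit}
Let $(P,Q)$ be a minuscule doppelg\"anger pair, and let $m \geq 1$. There is a bijection $\PP^m(P) \to \PP^m(Q)$ that commutes with $\Psi$. Corresponding orbits have the same size and the same sum of $g$.
\end{thm}

\begin{rem}
The case $Q = P$, $m = 1$ of Theorem~\ref{mainanti} is Theorem 1.4 of Rush--Wang \cite{RW}. Their constant $2(\lambda,\lambda)/\Omega^2$ equals $|P|/h$, as one sees from the orbit of the empty ideal. Theorem~\ref{maincol} is a trapezoidal counterpart of their Theorem 1.2.
\end{rem}

Both theorems of Rush and Wang have been lifted to all heights and to the birational setting, the one on columns by Okada \cite{Okada} and the one on antichains by Hopkins \cite{Hopkins}. Hopkins's argument also covers the posets $Q$ in (H) and (I). It expresses $g$ as a constant plus a combination of toggleability statistics, a technique developed further in \cite{DHPP}. For a general trapezoid no such expression exists, and Hopkins left Theorems~\ref{mainanti} and \ref{mainorbit} as conjectures (see also \cite{Survey}). Dao, Wellman, Yost-Wolff, and Zhang \cite{DWYZ} matched the orbit sizes for $m = 1$ and made partial progress on homomesy. Johnson and Liu \cite{JL} then constructed an equivariant bijection for (A) at every height.

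What is new here is the homomesy for the trapezoid, which we prove birationally (Propositions~\ref{bircol} and \ref{biranti}), and the equivariant bijection for (H). Our proof treats the pairs separately, and we do not address the conjectures of \cite{Hopkins} on generating functions. Rush \cite{Rush} reports that cyclic sieving has now been confirmed for all minuscule posets at all heights; Theorem~\ref{mainorbit} transfers that statement to the $H_3$ root poset.

The idea of the proof is as follows. We record the labels of the first row of $T_{a,b}$, at all times, in an infinite matrix. The other labels are ratios of its minors, as in earlier work on rectangles \cite{GR2, MR, JLoct}, and its columns obey a linear recurrence of order $a$. The two slanted sides of the trapezoid turn out to impose the same condition on this matrix. Comparing the two conditions shows that the monodromy of the recurrence is a scalar, a property familiar from the theory of friezes \cite{MOST}. The determinant of the monodromy gives Theorem~\ref{maincol}, and Theorem~\ref{mainanti} follows by telescoping.

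Section 2 collects the background. In section 3 we prove Theorems~\ref{mainanti} and \ref{maincol}, and in section 4 we prove Theorem~\ref{mainorbit}.

\section{Birational Rowmotion and Minuscule Doppelg\"angers}

Each poset $Q$ that we consider is graded, with $\rk \hat 0 = 0$ and $\rk \hat 1 = h$. The map $\pi \mapsto m - \pi$ carries rowmotion on $Q$ to inverse rowmotion on the dual poset. It preserves the sum of $g$ over an orbit, because $g(\Psi\pi) = \sum_v (\pi(v) - \max_{u \lessdot v} \pi(u))$. We may therefore replace a poset by its dual whenever convenient.

A \textit{labeling} is a map $x \colon \widehat Q \to \mathbb{R}_{>0}$ with $x(\hat 0) = 1$. We write $\omega := x(\hat 1)$. \textit{Birational rowmotion} $\rho$ fixes these two values and is otherwise given by
\[
x(v) \cdot (\rho x)(v) = \frac{\sum_{u \lessdot v} x(u)}{\sum_{w \gtrdot v} 1/(\rho x)(w)}.
\]
It is the composition, from top to bottom, of the \textit{toggles}, which replace a single label $x(v)$ by $x(v)^{-1} \sum_{u \lessdot v} x(u) \big/ \sum_{w \gtrdot v} x(w)^{-1}$.

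An identity between subtraction-free rational expressions remains true after \textit{tropicalization}, which replaces $(+, \times)$ by $(\max, +)$ and $\omega$ by $m$ (cf.\ \cite{EP}). The tropicalization of $\rho$ is $\Psi$, extended to all integer labelings, and $g$ is the tropicalization of
\[
G(x) := \prod_{v \in Q} \frac{1/x(v)}{\sum_{w \gtrdot v} 1/x(w)}.
\]

The \textit{trajectory} of $x$ is the function $y(v, 2t - \rk v) := 1/(\rho^t x)(v)$, for $t \in \mathbb{Z}$. Trajectories are exactly the positive solutions of
\begin{equation} \label{toggle}
y(v,s-1)\, y(v,s+1) = \frac{\sum_{w \gtrdot v} y(w,s)}{\sum_{u \lessdot v} 1/y(u,s)} \qquad (v \in Q,\ s \not\equiv \rk v \bmod 2)
\end{equation}
with $y(\hat 0, s) = 1$ and $y(\hat 1, s) = 1/\omega$. The following facts are standard (cf.\ \cite{GR1}).

\begin{lem} \label{graded}
Let $x$ be a labeling with trajectory $y$.
\begin{enumerate}
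\item For $1 \leq r \leq h$, let $U_r(x)$ be the sum of $x(u)/x(v)$ over all covers $u \lessdot v$ in $\widehat Q$ with $\rk v = r$. Then $U_{r+1}(\rho x) = U_r(x)$, with indices modulo $h$.
\item Let $(\gamma_p)_{p \in \mathbb{Z}}$ be positive and $h$-periodic. Multiplying each $y(v,s)$ by the product of the $\gamma_p$ with $s - \rk v < 2p \leq s + \rk v$ yields another trajectory, in which $\omega$ is replaced by $\omega/(\gamma_1 \cdots \gamma_h)$.
\end{enumerate}
\end{lem}

\begin{proof}
Toggling all elements of rank $r$ interchanges $U_r$ and $U_{r+1}$, which gives (1). In (2), the multiplier has the form $\Gamma(s + \rk v)/\Gamma(s - \rk v)$, so both sides of \eqref{toggle} change by the same factor.
\end{proof}

Let $S := \{(i,j) : 1 \leq i \leq j \leq 5\}$ be the shifted staircase in (H). Let $H$ be the dual of the $H_3$ root poset. It has elements $1, \ldots, 15$ and covering relations
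\begin{gather*}
1 \lessdot 2 \lessdot 3 \lessdot 4, \qquad 4 \lessdot 5, 6, \qquad 5 \lessdot 7, \qquad 6 \lessdot 7, 8, \qquad 7 \lessdot 9, 10, \qquad 8 \lessdot 10, \\
9 \lessdot 11, 12, \qquad 10 \lessdot 12, \qquad 11 \lessdot 13, 14, \qquad 12 \lessdot 14, 15.
\end{gather*}
We rely on four earlier results.

\begin{thm}[Hamaker--Patrias--Pechenik--Williams \cite{HPPW}] \label{count}
For every minuscule doppelg\"anger pair $(P,Q)$ and all $m$, we have $|\PP^m(P)| = |\PP^m(Q)|$.
\end{thm}

\begin{thm}[Hopkins \cite{Hopkins}] \label{hopkins}
If $Q$ is a minuscule poset, or the root poset of type $H_3$ or $I_2(2k)$, then $g$ is $(m|Q|/h)$-mesic on $\PP^m(Q)$.
\end{thm}

\begin{thm}[Johnson--Liu \cite{JL}] \label{jl}
On $T_{a,b}$, the map $\rho^{a+b}$ is the identity. For all $m$, there is a bijection $\PP^m([a] \times [b]) \to \PP^m(T_{a,b})$ that commutes with $\Psi$.
\end{thm}

\begin{thm}[Grinberg--Roby \cite{GR2}, Okada \cite{Okada}] \label{recip}
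On $S$, the map $\rho^{10}$ is the identity, and every trajectory satisfies
\[
y((i,j),s+10)\; y((6-j,6-i),s) = 1/\omega.
\]
\end{thm}

\section{Proofs of Theorems \ref{mainanti} and \ref{maincol}}

We first establish three lemmas, which will serve again in section 4. Let $Q$ be $T_{a,b}$ or $S$, and fix a trajectory $y$. For $(i,j) \in Q$ and $s + i + j$ odd, set
\[
\tau(i,j,s) := \prod_{k=0}^{i-1} y((i-k,j-k),s).
\]
We put $\tau(0,j,s) := 1$ and $\tau(i,i-1,s) := \tau(i-1,i,s)$, and we put $\tau(i,j,s) := 0$ if $1 \leq i \leq j$ and $(i,j) \notin Q$.

\begin{lem} \label{tsystem}
For all $v = (i,j) \in Q$,
\begin{equation} \label{master}
\tau(i,j,s-1)\, \tau(i,j,s+1) = \tau(i-1,j,s)\, \tau(i,j-1,s) \sum_{w \gtrdot v} y(w,s).
\end{equation}
The right side equals
\begin{align}
& \tau(i-1,j,s)\, \tau(i+1,j,s) + \tau(i,j-1,s)\, \tau(i,j+1,s) && \text{if $i < j$, $v$ not maximal,} \label{bulk} \\
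& \tau(i-1,i,s)\, \tau(i,i+1,s) && \text{if $i = j$, $v$ not maximal,} \label{wall} \\
& \omega^{-1}\, \tau(i-1,j,s)\, \tau(i,j-1,s) && \text{if $v$ is maximal.} \label{top}
\end{align}
\end{lem}

\begin{proof}
The three expressions come from $y((i,j),s) = \tau(i,j,s)/\tau(i-1,j-1,s)$. In view of \eqref{toggle}, equation \eqref{master} is equivalent to
\[
\sum_{u \lessdot v} \frac{1}{y(u,s)} = \frac{\tau(i-1,j-1,s-1)\, \tau(i-1,j-1,s+1)}{\tau(i-1,j,s)\, \tau(i,j-1,s)}.
\]
This is clear for $i = 1$. For $i > 1$, it follows by induction from \eqref{bulk} or \eqref{wall} at $(i-1,j-1)$.
\end{proof}

Given any array $N(p,q)$, we index its minors on consecutive rows and columns by
\[
\tau_N(i,\, q-p,\, p+q+i-1) := \det \big( N(p+k,q+l) \big)_{0 \leq k,l < i},
\]
with the empty minor equal to $1$.

\begin{lem} \label{minors}
Let $N(p,q) := \tau(1,q-p,p+q)$ for $p < q$. Then $\tau_N(i,j,s) = \tau(i,j,s)$ for all $(i,j) \in Q$. If $Q = T_{a,b}$, then also $\tau_N(a+1,j,s) = 0$ for $a < j < b$.
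\end{lem}

\begin{proof}
The Desnanot--Jacobi identity says that $\tau_N(i,j,s-1)\, \tau_N(i,j,s+1)$ equals \eqref{bulk} with $\tau_N$ in place of $\tau$. Since $\tau(i-1,j,s) > 0$, both claims follow by induction on $i$. When $Q = S$ we also use $\tau_N(i,6,s) = 0$, which holds because this is the determinant of a strictly triangular matrix.
\end{proof}

The third lemma interprets condition \eqref{wall}. When $N(p,q)$ depends only on $q-p$, it concerns the Pad\'e approximants of a series with $M(z)M(-z) = 1$, and the recursion in its proof is that of Routh's algorithm.

\begin{lem} \label{reflect}
Let $N(p,q)$ be defined for $1 \leq q-p \leq 2a$. Suppose that
\[
\tau_N(i,i,s-1)\, \tau_N(i,i,s+1) = \tau_N(i-1,i,s)\, \tau_N(i,i+1,s) \neq 0
\]
for $1 \leq i \leq a$ and all even $s$. Let $M(p,q)$ be $2N(p,q)$ for $p < q$, be $1$ for $p = q$, and be $0$ for $p > q$. Then there are numbers $\eta_k(p)$, with $\eta_0(p) = 1$ and $\eta_k(p) = 0$ for $k > a$, such that
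\begin{equation} \label{pade}
\sum_{k=0}^{a} (-1)^k \eta_k(p)\, M(p+k,p+d) = \eta_d(p) \qquad (0 \leq d \leq 2a).
\end{equation}
Moreover,
\begin{equation} \label{orth}
\sum_{r=p}^{q} (-1)^r M(p,r)\, M(r,q) = 0 \qquad (0 < q-p \leq 2a).
\end{equation}
\end{lem}

\begin{proof}
Fix $r \in \mathbb{Z}$. For $0 \leq i \leq a$, let $E_i(\theta)$ be the submatrix of $N$ on rows $r-i, \ldots, r$ and columns $r, \ldots, r+i$, with $\theta$ placed in the corner $(r,r)$. Put $e_i := \det E_i(\theta)/\tau_N(i,i+1,2r)$. The Desnanot--Jacobi identity gives
\begin{multline*}
\det E_i(\theta) \cdot \tau_N(i-1,i,2r) \\ = \tau_N(i,i,2r-1)\, \tau_N(i,i,2r+1) - \tau_N(i,i+1,2r) \det E_{i-1}(\theta).
\end{multline*}
By the hypothesis, this says $e_i = 1 - e_{i-1}$. Since $e_0 = \theta$, the matrix $E_i(\theta_i)$ is singular for $\theta_i := (1-(-1)^i)/2$.

For a finite sequence $\eta = (\eta_0, \eta_1, \ldots)$, write
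\[
R_d(\eta;p) := \sum_k (-1)^k \eta_k\, M(p+k,p+d) - \eta_d.
\]
For $0 \leq i \leq a$, we construct sequences $\eta^{(i)}(p)$, beginning with $1$ and supported on $0, \ldots, i$, such that $R_d(\eta^{(i)}(p);p) = 0$ for $d \leq 2i$. We may take $\eta^{(0)}(p) = (1)$ and $\eta^{(1)}(p) = (1, N(p,p+1))$. Observe that if $i < a$, then necessarily $R_{2i+1}(\eta^{(i)}(p);p) \neq 0$. Otherwise, the equations for $d = i+1, \ldots, 2i+1$ would force a minor $\tau_N(i+1,i+1,s)$ to vanish.

For $i \geq 2$, let $\eta'$ be $\eta^{(i-2)}(p+2)$ with two zeros prepended. Then $R_d(\eta';p)$ vanishes for $d \leq 2i-2$, but not for $d = 2i-1$. Adding a suitable multiple of $\eta'$ to $\eta^{(i-1)}(p)$, we obtain a sequence $\eta = \eta^{(i)}(p)$ with $R_d(\eta;p) = 0$ for $d \leq 2i-1$. The equations for $d = i, \ldots, 2i-1$ say that the row vector $((-1)^k \eta_k)_{k=0}^i$ annihilates the first $i$ columns of $E_i(\theta_i)$, where $r = p+i$. These columns are independent, since $\tau_N(i,i,2r-1) \neq 0$. As $E_i(\theta_i)$ is singular, they span its last column, so $R_{2i}(\eta;p) = 0$ too. Taking $i = a$ proves \eqref{pade}.

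Let $L$ be the unitriangular matrix with $L(p,p+k) = \eta_k(p)$, and let a bar denote multiplication of each entry $(p,q)$ by $(-1)^{q-p}$. Modulo matrices supported on $q-p > 2a$, equation \eqref{pade} reads $\bar L M = L$. Hence $L \bar M = \bar L$, so $\bar L M \bar M = \bar L$ and $M \bar M = 1$. This is \eqref{orth}.
\end{proof}

For the rest of the section, $Q = T_{a,b}$ and $n := a+b$.

\subsection{Column Sums}

\begin{prop} \label{monodromy}
Suppose that $b > a$. The entries $N(p,q)$ with $0 < q-p < n$ extend to an array $K$ on $\mathbb{Z}^2$, of rank $a$, such that
\[
K(p,q+n) = (-1)^{a+1} \omega^{-1} K(p,q) \qquad \text{for all } p, q.
\]
\end{prop}

\begin{proof}
Consider the matrix $X_p := (N(p+k,p+d))$, where $0 \leq k \leq a$ and $a < d < n$. It has $b-1 \geq a$ columns. By Lemma~\ref{minors}, its $a \times a$ minors on consecutive rows and columns are positive, and any $a+1$ consecutive columns are dependent. Thus $X_p$ has rank $a$, and any $a$ consecutive columns span its column space.

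By \eqref{wall}, Lemma~\ref{reflect} applies to $N$. The vector $((-1)^k \eta_k(p))_k$ annihilates the first $a$ columns of $X_p$, so it spans the left kernel of $X_p$. Also $\eta_a(p) \neq 0$, because the first $a$ rows of $X_p$ are independent. Hence, for each $q$, the entries $N(p,q)$ with $q-n < p < q$ extend uniquely to a solution $K(\cdot,q)$ of the recurrence
\begin{equation} \label{recurrence}
\sum_{k=0}^a (-1)^k \eta_k(p)\, K(p+k,q) = 0 \qquad (p \in \mathbb{Z}).
\end{equation}
Its solution space has dimension $a$, so $K$ has rank $a$.

Fix $q$, and set $z(r) := M(r,q) - 2K(r,q)$ for $|r-q| \leq a$. Then $z(r) = 0$ for $r < q$, and $z(r) = -2K(r,q)$ for $r > q$. Equations \eqref{pade} and \eqref{recurrence} give
\begin{equation} \label{triangular}
\sum_{k=0}^a (-1)^k \eta_k(p)\, z(p+k) = \eta_{q-p}(p) \qquad (q-a \leq p \leq q).
\end{equation}
Since $\eta_a(p) \neq 0$, these equations determine $z(q), \ldots, z(q+a)$ in turn.

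We now solve the same equations from the other end of the trapezoid. Define a second array by $N'(p',q') := \omega N(-p',n-q')$. Then
\[
\tau_{N'}(i,j,s) = \omega^i\, \tau_N(i,n-j,n-s),
\]
so \eqref{top} is exactly the hypothesis of Lemma~\ref{reflect} for $N'$. Let $M'$ and $\eta'_k$ be the resulting data. The vector $((-1)^k \eta'_k(-p-a))_k$, read backward, annihilates the last $a$ columns of $X_p$. Therefore
\[
\eta'_k(-p-a) = \eta_{a-k}(p)/\eta_a(p) \qquad (0 \leq k \leq a).
\]
Substitute this into \eqref{pade} for $N'$, at row $-p-a$ and with $d = p+a-q$. We find that $r \mapsto (-1)^a M'(-r,-q)$ satisfies \eqref{triangular}. This function vanishes for $r < q$, so it coincides with $z$. For $q < r \leq q+a$, we conclude that
\[
-2K(r,q) = (-1)^a\, 2\omega\, K(r,q+n).
\]
Both sides are solutions of \eqref{recurrence}, and they agree at $a$ consecutive places. Hence they agree for all $r$.
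\end{proof}

\begin{prop} \label{bircol}
Let $F^d(x) := \prod_{i=1}^a x(i,i+d)$. For $0 \leq d < b-a$,
\[
\prod_{t=0}^{n-1} \frac{F^{d+1}(\rho^t x)}{F^d(\rho^t x)} = \omega^a.
\]
\end{prop}

\begin{proof}
Let $D(p,q) := \det (K(p+k,q+l))_{0 \leq k,l < a}$. Since $K$ has rank $a$, we may write $D(p,q) = V(p)W(q)$. Neither factor ever vanishes, because $D(p,p+a) > 0$ for all $p$. By Proposition~\ref{monodromy},
\[
W(q+n) = (-1)^{a(a+1)} \omega^{-a}\, W(q) = \omega^{-a}\, W(q).
\]
For $j = a+d$, Lemma~\ref{minors} now yields
\begin{equation} \label{slope}
\prod_{q=1}^{n} \frac{\tau(a,j+1,2q-j+a)}{\tau(a,j,2q-j+a-1)} = \prod_{q=1}^{n} \frac{W(q+1)}{W(q)} = \omega^{-a}.
\end{equation}
By Theorem~\ref{jl}, the trajectory has period $2n$ in $s$. Hence the product of $\tau(a,a+d,s)$ over a period is $\prod_{t=0}^{n-1} F^d(\rho^t x)^{-1}$, and likewise for $d+1$.
\end{proof}

Tropicalizing Proposition~\ref{bircol} proves Theorem~\ref{maincol}. \qed

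\subsection{Antichain Cardinality}

\begin{prop} \label{biranti}
For every labeling $x$ of $T_{a,b}$, we have $\prod_{t=0}^{n-1} G(\rho^t x) = \omega^{ab}$.
\end{prop}

\begin{proof}
Let $\btau(i,j)$ be the mean of $\log \tau(i,j,s)$ over a period, and let $\ell := \log \omega$. By \eqref{master}, the contribution of $(i,j)$ to the mean of $\log G$ is
\[
\btau(i-1,j) + \btau(i,j-1) - \btau(i,j) - \btau(i-1,j-1).
\]
Put $A_i := \btau(i,i+1)$ and $B_i := \btau(i,n-i-1)$, with $A_{-1} = A_0 = B_0 = 0$. From \eqref{wall} and \eqref{top} we obtain
\[
2\btau(i,i) = A_{i-1} + A_i, \qquad 2\btau(i,n-i) = B_{i-1} + B_i - \ell.
\]
The first equation holds for $0 \leq i \leq a$, except when $i = a = b$, and the second holds for $1 \leq i \leq a$. The contributions of row $i$ telescope to
\[
A_{i-1} - \btau(i-1,i-1) + B_{i-1} - \btau(i,n-i) = \frac{A_{i-1} - A_{i-2}}{2} + \frac{B_{i-1} - B_i + \ell}{2}.
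\]
Summing over $i$, we see that the mean of $\log G$ is $(A_{a-1} - B_a + a\ell)/2$.

Let $c := a\ell/n$. We claim that $A_{a-1} - B_a = (b-a)c$. If $a = b$, then $B_a = \btau(a,a-1) = A_{a-1}$, as required. If $b > a$, then \eqref{slope} gives $\btau(a,j) - \btau(a,j+1) = c$ for $a \leq j < b$, so
\[
A_{a-1} = 2\btau(a,a) - \btau(a,a+1) = \btau(a,a) + c, \qquad B_a = \btau(a,a) - (b-a-1)c.
\]
This proves the claim. The mean of $\log G$ is therefore $((b-a)c + a\ell)/2 = ab\ell/n$.
\end{proof}

Tropicalizing Proposition~\ref{biranti} proves Theorem~\ref{mainanti} for the trapezoid. The remaining cases are covered by Theorem~\ref{hopkins}. \qed

\section{Proof of Theorem \ref{mainorbit}}

By Theorem~\ref{mainanti}, orbits of equal size in $\PP^m(P)$ and $\PP^m(Q)$ have equal sums of $g$. It therefore suffices to find a bijection that commutes with $\Psi$. For (A), this is Theorem~\ref{jl}.

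In (I), each poset is an ordinal sum of $2k-2$ points and one two-element antichain $\{v,v'\}$. An element $\pi$ is determined by $\pi(v) - \pi(v')$ together with the gaps between consecutive ranks, that is, the negatives of the tropicalized $U_1, \ldots, U_h$. The only constraints are that the gaps be nonnegative and that their sum be $m - |\pi(v) - \pi(v')|$. Rowmotion negates $\pi(v) - \pi(v')$ and, by Lemma~\ref{graded}, rotates the gaps. This description is the same for $P$ and for $Q$, which settles (I).

It remains to treat (H).

\subsection{The Shifted Staircase}

Call a trajectory on $S$ \textit{normalized} if $y((1,1),s) = 1$ for all $s$. By Theorem~\ref{recip} and Lemma~\ref{graded}(2), any trajectory can be normalized by taking $\gamma_p = 1/y((1,1),2p-1)$.

Fix a normalized trajectory. We index time by $t = (s-1)/2$, so that elements of odd rank are labeled at integer times and elements of even rank at half-integer times. \emph{Each identity below remains valid when any integer is added to all of its time subscripts.} Write $\beta_t$, $\delta_t$, $\mu_t$, $\nu_t$ for the values of $y$ at $(1,3)$, $(2,2)$, $(1,4)$, $(1,5)$, respectively. Equation \eqref{toggle} at $(1,1)$, $(1,2)$, $(2,2)$, $(1,3)$ shows that $y = 1$ at $(1,2)$, that $y = \delta_0 \delta_1$ at $(2,3)$ at time $1/2$, and that
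\[
\beta_0 = 1 - \delta_0, \qquad \mu_{1/2} = 1 - \delta_0 - \delta_1.
\]
By Theorem~\ref{recip}, all these sequences have period $10$, and $\nu_0 \nu_5 = 1/\omega$.

\begin{lem}
We have
\begin{equation} \label{two}
\mu_{1/2} = \nu_0 + \nu_1 + \delta_{-1}\delta_2 = \frac{\nu_0}{\delta_{-2}} + \frac{\nu_1}{\delta_3}.
\end{equation}
\end{lem}

\begin{proof}
By Lemmas~\ref{tsystem} and \ref{minors}, Lemma~\ref{reflect} applies with $a = 4$. Equation \eqref{orth}, for $(p,q) = (-2,4)$ and $(p,q) = (-3,5)$, reads
\[
\nu_0 + \nu_1 = \mu_{-1/2} + \mu_{3/2} - \beta_{-1}\beta_2, \qquad \beta_{-2}\nu_2 + \beta_3\nu_{-1} = \mu_{-3/2}\,\mu_{5/2}.
\]
The former is the first equality in \eqref{two}. In the latter, substitute $\nu_2 = \mu_{3/2} - \nu_1 - \delta_0\delta_3$ and $\nu_{-1} = \mu_{-1/2} - \nu_0 - \delta_{-2}\delta_1$, expand, and use $\nu_0 + \nu_1 = \mu_{1/2} - \delta_{-1}\delta_2$. What remains is $\delta_3\nu_0 + \delta_{-2}\nu_1 = \delta_{-2}\delta_3\,\mu_{1/2}$.
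\end{proof}

Set
\[
\varphi_0 := \delta_0 + \nu_0, \qquad \bphi_0 := 1 - \varphi_0, \qquad \xi_0 := \varphi_0 - \beta_{-1}\beta_1, \qquad r_0 := \delta_5/\delta_0.
\]
Then $r_0 r_5 = 1$, and \eqref{two} gives
\begin{gather}
\bphi_0 = \varphi_1 + \delta_{-1}\delta_2 = \varphi_{-1} + \delta_{-2}\delta_1, \label{phi} \\
\xi_0 = \delta_{-1}\mu_{3/2} - \nu_1 = \nu_2/r_{-1}, \qquad \xi_0 = \delta_1\mu_{-3/2} - \nu_{-1} = \nu_{-2}\, r_{-4}. \label{xi}
\end{gather}
Next, define $\kappa_0 := \xi_0 r_0$ and $\lambda_0 := \xi_0\nu_4/\nu_1$. From \eqref{xi} we have $r_{-1}r_2 = \nu_5/\nu_1$, and so
\begin{equation} \label{alt}
\kappa_0\kappa_1 = \nu_{-2}r_{-4}r_0 \cdot \frac{\nu_3 r_1}{r_0} = \frac{1}{\omega}, \qquad
\lambda_0\lambda_1 = \frac{\nu_2\nu_{-1}}{r_{-1}r_2} \cdot \frac{\nu_4\nu_5}{\nu_1\nu_2} = \frac{1}{\omega}.
\end{equation}
In particular, $\kappa$ and $\lambda$ have period $2$, whence
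\begin{equation} \label{kappa}
\kappa_0 = \xi_2 r_2 = \frac{\nu_0\,\delta_{-3}\delta_3}{\delta_{-2}\delta_2}.
\end{equation}
Finally, let
\[
\chi_0 := \varphi_0 - \bphi_{-1}\bphi_1 = \xi_0 + \nu_{-1}\beta_1 + \bphi_{-1}\nu_1, \qquad \psi_0 := \frac{\kappa_1\delta_{-1}\delta_1}{\nu_0} + \lambda_1.
\]
The formulas above express each of $\varphi$, $\bphi$, $\xi$, $\kappa$, $\lambda$, $\chi$, $\psi$ in terms of the trajectory without subtraction.

\begin{lem} \label{identities}
The following identities hold:
\begin{align}
\bphi_0\chi_0 + \delta_{-2}\delta_{-1}\delta_1\delta_2 &= \varphi_{-1}\varphi_0\varphi_1, \label{id1} \\
\chi_0 + \varphi_0\psi_0 &= \delta_{-2}\delta_{-1}\delta_0\delta_1\delta_2/\nu_0, \label{id2} \\
\varphi_0\varphi_1\psi_0\psi_1 + \delta_{-2}\delta_{-1}\delta_0\delta_1\delta_2\delta_3 &= \chi_0\chi_1, \label{id3} \\
\lambda_0\chi_0 + \kappa_0\delta_{-2}\delta_0\delta_2 &= \psi_{-1}\psi_0\psi_1. \label{id4}
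\end{align}
\end{lem}

\begin{proof}
Abbreviate $A := \delta_{-1}\delta_2$ and $B := \delta_{-2}\delta_1$. By \eqref{phi}, $AB = (\bphi_0 - \varphi_1)(\bphi_0 - \varphi_{-1})$, and \eqref{id1} follows on expanding. For the other identities we first show that
\begin{equation} \label{psi}
\nu_0\psi_0 = B(A + \nu_0) - \nu_0\varphi_1 = A(B + \nu_0) - \nu_0\varphi_{-1}.
\end{equation}
The last two expressions agree by \eqref{phi}. Since $A + \nu_0 = \mu_{1/2} - \nu_1$, repeated use of \eqref{xi} transforms the middle one into
\begin{align*}
\delta_1\xi_{-1} - \nu_1(B + \nu_0) &= \xi_{-1}(\delta_1 - \delta_1\delta_3 - \xi_2) \\
&= \xi_{-1}(\delta_1\delta_4 + \nu_3) = \kappa_{-1}\delta_{-1}\delta_1 + \lambda_{-1}\nu_0,
\end{align*}
which is $\nu_0\psi_0$.

By \eqref{phi} and \eqref{psi},
\[
\chi_0 = \varphi_0(\bphi_0 - A - B) - AB, \qquad \psi_0 = AB/\nu_0 + A + B - \bphi_0.
\]
Hence $\chi_0 + \varphi_0\psi_0 = AB(\varphi_0/\nu_0 - 1)$, which is \eqref{id2}.

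Using \eqref{id2} to eliminate $\chi_0$ and $\chi_1$, we obtain
\[
\chi_0\chi_1 - \varphi_0\varphi_1\psi_0\psi_1 = \frac{\delta_{-2} \cdots \delta_3}{\nu_0\nu_1} \left( A\delta_0\delta_1 - \varphi_0\frac{\nu_0\psi_0}{\delta_{-2}} - \varphi_1\frac{\nu_1\psi_1}{\delta_3} \right).
\]
Insert the first form of \eqref{psi} for $\psi_0$ and the second for $\psi_1$. By \eqref{two}, the expression in parentheses becomes
\begin{multline*}
A\delta_0\delta_1 - \varphi_0\delta_1(A + \nu_0) - \varphi_1\delta_0(A + \nu_1) + \varphi_0\varphi_1(A + \nu_0 + \nu_1) \\ = \nu_0\nu_1(A + \varphi_0 + \varphi_1) = \nu_0\nu_1.
\end{multline*}
This proves \eqref{id3}.

By \eqref{alt}, $\omega\kappa_0\lambda_0\psi_0 = \lambda_0\delta_{-1}\delta_1/\nu_0 + \kappa_0$. Together with \eqref{id2}, this reduces \eqref{id4} to
\[
\psi_{-1}\psi_1 + \lambda_0\varphi_0 = \omega\kappa_0\lambda_0\,\delta_{-2}\delta_0\delta_2.
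\]
By the definition of $\psi$ and by \eqref{psi}, the left side is
\[
\frac{\kappa_0\delta_0\delta_2}{\nu_1} \left( \frac{\kappa_0\delta_{-2}\delta_0}{\nu_{-1}} + \lambda_0 \right) + \lambda_0\delta_{-3}\delta_0 \left( 1 + \frac{\delta_{-2}\delta_1}{\nu_{-1}} \right).
\]
Its ratio to the right side is thus
\[
\frac{\kappa_0\delta_0}{\omega\lambda_0\nu_{-1}\nu_1} + \frac{1}{\omega\nu_1\delta_{-2}} + \frac{\delta_{-3}}{\omega\kappa_0\delta_{-2}\delta_2} + \frac{\delta_{-3}\delta_1}{\omega\kappa_0\nu_{-1}\delta_2}
= \delta_5 + \frac{\nu_6}{\delta_8} + \frac{\nu_5}{\delta_3} + \delta_6.
\]
Here we have evaluated the terms one by one, using $\nu_t\nu_{t+5} = 1/\omega$ and \eqref{xi}--\eqref{kappa}. By \eqref{two}, the sum is $\delta_5 + \delta_6 + \mu_{11/2} = 1$.
\end{proof}

\subsection{The Root Poset}

\begin{prop} \label{table}
The following values, extended by translation in time, form a trajectory on $H$ with the same $\omega$. Set $y_1 = y_2 = y_3 = y_4 = 1$ at all times. At time $0$, set
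\begin{gather*}
y_5 = \varphi_0, \qquad y_6 = \bphi_0, \qquad y_9 = \chi_0, \qquad y_{10} = \frac{\delta_{-2}\delta_{-1}\delta_1\delta_2}{\bphi_0}, \\
y_{13} = \lambda_0\psi_0, \qquad y_{14} = \frac{\kappa_0\delta_{-2}\delta_0\delta_2\,\psi_0}{\chi_0}, \qquad y_{15} = \frac{\kappa_0\delta_{-2}\delta_0\delta_2}{\varphi_0}.
\end{gather*}
At time $1/2$, set
\[
y_7 = \varphi_0\varphi_1, \qquad y_8 = \delta_{-1}\delta_2, \qquad y_{11} = \psi_0\psi_1, \qquad y_{12} = \frac{\delta_{-2}\delta_{-1}\delta_0\delta_1\delta_2\delta_3}{\varphi_0\varphi_1}.
\]
\end{prop}

\begin{proof}
We check \eqref{toggle} at each element. At $1, \ldots, 5$ and at $8$, it is immediate. At $6$ and $10$, it follows from $y_7 + y_8 = \bphi_0\bphi_1$, which is \eqref{phi}. At $7$, $9$, and $11$, it is \eqref{id1}, \eqref{id3}, and \eqref{id4}, respectively. At $13$ and $15$, it is \eqref{alt}, and at $14$ it follows from \eqref{alt} and \eqref{id3}. At $12$, identities \eqref{id2}, \eqref{kappa}, and \eqref{id1} give
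\[
y_{14} + y_{15} = \frac{\delta_{-3}\delta_{-2}\delta_{-1}\delta_0^2\delta_1\delta_2\delta_3}{\varphi_0\chi_0}, \qquad
\frac{1}{y_9} + \frac{1}{y_{10}} = \frac{\varphi_{-1}\varphi_0\varphi_1}{\chi_0\,\delta_{-2}\delta_{-1}\delta_1\delta_2}.
\]
The quotient of these is the product of the values of $y_{12}$ at times $\pm 1/2$.
\end{proof}

We proceed to the bijection. Given a labeling $x$ of $S$, normalize its trajectory by means of $(\gamma_p)$, apply Proposition~\ref{table}, and rescale the result by $(\gamma_p^{-1})$. We obtain the trajectory of a labeling $\Theta(x)$ of $H$ with the same $\omega$ as $x$. The map $\Theta$ is subtraction-free, and it commutes with $\rho$, since its construction is invariant under translation in time. Moreover, for all $t$, the labelings $\rho^t x$ and $\rho^t \Theta(x)$ take the same value at the minimal elements of $S$ and $H$.

Now tropicalize. An integer labeling is order-preserving exactly when its tropicalized $U_1, \ldots, U_h$ are all nonpositive. By Lemma~\ref{graded}(1), this happens exactly when the label of the minimal element is nonnegative at all times. Hence $\Theta$ induces a map $\PP^m(S) \to \PP^m(H)$ that commutes with $\Psi$. By Theorem~\ref{count}, it suffices to show that this map is injective.

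Suppose that two elements of $\PP^m(S)$ have the same image. Then they have the same tropicalized $\gamma_p$, and so the same tropicalized values $y_1, \ldots, y_{15}$ at all times. Write $\Delta\delta_t$ and $\Delta\nu_t$ for the differences between their tropicalized values of $\delta_t$ and of $\nu_t$. We have
\[
y_8 = \delta_{-1}\delta_2, \qquad y_5y_{15} = \nu_0\,\delta_{-3}\delta_0\delta_3, \qquad \frac{y_5y_{13}y_{15}}{y_9y_{14}} = \lambda_0 = \frac{\nu_2\nu_4\delta_{-1}}{\nu_1\delta_4}.
\]
The first equation gives $\Delta\delta_{t+3} = -\Delta\delta_t$. Since the period is $10$, it follows that $\Delta\delta_t = (-1)^t e$ for some $e$. The second equation then gives $\Delta\nu_t = (-1)^t e$, and the third gives $e = 0$.

Finally, the tropicalized $\delta$ and $\nu$ determine the whole normalized trajectory, because every label of rank at most $5$ is a subtraction-free expression in $\delta$ and $\nu$. Indeed, $\mu$ is given by \eqref{two}, and $\beta_0 = \mu_{1/2} + \delta_1$. Equation \eqref{toggle} at $(1,4)$ and $(2,3)$, simplified by \eqref{two} and \eqref{xi}, shows that the labels of $(2,4)$ and $(3,3)$ at time $0$ are
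\[
\frac{\mu_{-1/2}\,\nu_1 + \delta_{-1}\xi_1}{\beta_0} \qquad \text{and} \qquad \xi_0,
\]
where $\xi$ is a Laurent monomial in $\delta$ and $\nu$ by \eqref{xi}. The labels of higher rank are then given by Theorem~\ref{recip}. Thus the two elements coincide, and the proof of Theorem~\ref{mainorbit} is complete. \qed

\end{document}
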